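\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmin}{\underline{p}}
\newcommand{\pmax}{\overline{p}}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of the strong comparison principle]{Failure of the strong comparison principle for the weighted $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the strong comparison principle is false for the equation $\mdiv(\sigma|\nabla u|^{p-2}\nabla u)=0$, for every $p\neq2$ and in every dimension $n\geq3$. The conductivity $\sigma$ in our example is scalar, lies between two positive constants, and is smooth outside a hyperplane. There are two different solutions $u\leq v$ that coincide on an open set. The proof confines Wolff solutions to thin slabs, where they act on $v-u$ as highly conducting or nearly insulating inclusions. A monotonicity inequality measures their effect.
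\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We construct two different solutions of a weighted $p$-Laplace equation that are ordered and nevertheless touch at interior points. The construction shares Wolff solutions and the picture of an inclusion with the enclosure method of Brander, Kar and Salo~\cite{BKS}.

We first recall the linear situation. Let $\Omega\subset\R^n$ be a domain, and let $L^\infty_+(\Omega)$ be the class of measurable functions lying between two positive constants. If $\sigma\in L^\infty_+(\Omega)$ and $u\leq v$ solve $\mdiv(\sigma\nabla u)=0$, then $v-u$ is a nonnegative solution. By Harnack's inequality, either $u<v$ everywhere or $u\equiv v$. This is the strong comparison principle, and it needs no regularity of $\sigma$. Physically, raising the voltage on a part of the boundary raises it at every interior point.

For a power law with exponent $1<p<\infty$, the equation becomes
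\begin{equation}\label{eq:main}
\mdiv(\sigma|\nabla u|^{p-2}\nabla u)=0\quad\text{in }\Omega.
\end{equation}
H\"older continuity, Harnack's inequality, the strong maximum principle and the weak comparison principle all remain valid for every $\sigma\in L^\infty_+(\Omega)$, see~\cite{HKM}. However, the difference of two solutions now satisfies a linear equation with coefficients of size $(|\nabla u|+|\nabla v|)^{p-2}$. These may vanish or blow up, which leads to the following question.

\bigskip
\textbf{Problem:} Let $\sigma\in L^\infty_+(\Omega)$, and let $u\leq v$ be solutions of~\eqref{eq:main} that agree at one point of $\Omega$. Must $u\equiv v$?
\bigskip

For $\sigma\equiv1$ this is one of the open problems in Lindqvist's notes~\cite{Lindqvist}. In that case the answer is yes in the plane~\cite{Manfredi}. In any dimension it is yes if one of the gradients does not vanish~\cite{Tolksdorf}, and the contact set of two different solutions cannot be a nonempty compact set~\cite{GV}. Further positive results, for equations with source terms, are in~\cite{Damascelli,DS}. Counterexamples are known for equations with a lower order term~\cite{CT}, and related strong principles can fail on trees~\cite{KLW}. We know of no earlier counterexample for~\eqref{eq:main}. Failure of unique continuation, proved by Martio~\cite{Martio} for anisotropic equations with $p=n$, does not by itself provide one. A nontrivial solution that vanishes on an open set changes sign, so it cannot be compared with zero. For recent work on critical points of $p$-harmonic functions, see~\cite{KS,Zhang}.

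We show in Theorem~\ref{thm:main} that the answer to the Problem is no whenever $p\neq2$ and $n\geq3$. In these dimensions, therefore, the principle holds for all $\sigma\in L^\infty_+$ exactly when the equation is linear. In our example \emph{every} sufficiently small change of the voltage near one face of a box leaves the solution unchanged in the opposite half of the box. The conductivity is discontinuous along a hyperplane, and the case $\sigma\equiv1$ remains open.

The idea of~\cite{BKS} is to detect an inclusion by combining Wolff's exponential solutions~\cite{Wolff} with a monotonicity inequality, which estimates an unknown solution in terms of a known one. Wolff solutions have no critical points, so the weights in that inequality are explicit. We use a Caccioppoli-type inequality, and let the Wolff solution be the inclusion. If a solution equals a Wolff solution in one layer and is constant in the next, then small perturbations of it see a very large contrast between the two layers. We stack infinitely many such layers. The energy of a perturbation then decays superlinearly from each slab to the next, and it is exactly zero beyond the plane where the slabs accumulate.

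Three further ingredients are classical. To confine a Wolff solution to a slab, we adapt the frequency doubling construction of Pli\'s~\cite{Plis} and Miller~\cite{Miller}, see also Filonov~\cite{Filonov}. To make the conductivity scalar, we use laminates in the spirit of Marino and Spagnolo~\cite{MS}. The truncation of the perturbation is De Giorgi's device.

Section~\ref{sec:mono} contains the monotonicity inequality, and Section~\ref{sec:wolff} the construction of Wolff solutions in a slab. The main theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:remarks} collects variants and open cases.

\section{Monotonicity inequality}\label{sec:mono}

Throughout we write
\[
A(\xi)=|\xi|^{p-2}\xi,\qquad p'=\frac{p}{p-1},\qquad \pmin=\min\{p,2\},\qquad \pmax=\max\{p,2\}.
\]
We use the standard inequalities
\begin{equation}\label{eq:A}
\begin{split}
(A(\xi+\zeta)-A(\xi))\cdot\zeta&\geq c\,(|\xi|+|\zeta|)^{p-2}|\zeta|^2,\\
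|A(\xi+\zeta)-A(\xi)|&\leq C(|\xi|+|\zeta|)^{p-2}|\zeta|.
\end{split}
\end{equation}

The next lemma is a Caccioppoli-type estimate, loosely analogous to \cite[Lemma 2.1]{BKS}. It is localized, and the reference function $U$ only needs to solve the equation approximately.

\begin{lemma}\label{lem:mono}
Let $\Omega$ be a bounded open set and $K^{-1}\leq\sigma\leq K$. Let $v\in W^{1,p}(\Omega)$ solve~\eqref{eq:main}, and let $U\in W^{1,p}(\Omega)$ and $r\in L^{p'}(\Omega;\R^n)$ satisfy $\mdiv(\sigma A(\nabla U)+r)=0$. Put $f=v-U$ and
\[
\Phi(s)=(|\nabla U|+s)^{p-2}s^2,\qquad s\geq0.
\]
The following estimates hold with $C=C(p,K)$.
\begin{enumerate}
\item If $f-h\in W^{1,p}_0(\Omega)$, then
\[
\int_\Omega\Phi(|\nabla f|)\leq C\int_\Omega\Phi(|\nabla h|)+C\|r\|_{L^{p'}}\|\nabla(f-h)\|_{L^p}.
\]
\item Let $\kappa\geq0$ and $F=(|f|-\kappa)^+$. If $0\leq\chi\leq1$ is Lipschitz and $\chi f\in W^{1,p}_0(\Omega)$, then
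\[
\int_\Omega\chi^{\pmax}\,\Phi(|\nabla F|)\leq C\int_\Omega\Phi(F|\nabla\chi|)+C\|r\|_{L^{p'}(\{\chi>0\})}\|\nabla(\chi^{\pmax}F)\|_{L^p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\gamma(s)=\Phi(s)/s$ is increasing, and $\gamma(\lambda s)\leq\lambda^{\pmax-1}\gamma(s)$ for $\lambda\geq1$. Considering separately the cases $t\leq\eps\chi s$ and $t>\eps\chi s$, we get the Young inequality
\begin{equation}\label{eq:young}
\chi^{\pmax-1}\gamma(s)\,t\leq\eps\chi^{\pmax}\,\Phi(s)+\eps^{1-\pmax}\,\Phi(t),\qquad 0<\eps<1.
\end{equation}
Subtracting the equations for $v$ and $U$ gives
\[
\int_\Omega\sigma(A(\nabla v)-A(\nabla U))\cdot\nabla\varphi=\int_\Omega r\cdot\nabla\varphi,\qquad\varphi\in W^{1,p}_0(\Omega).
\]
For (2) take $\varphi=\chi^{\pmax}F\sign f$. Since $\nabla(F\sign f)=\nabla f$ on $\{F>0\}$, the inequalities~\eqref{eq:A} yield
\[
\int_\Omega\chi^{\pmax}\,\Phi(|\nabla F|)\leq C\int_\Omega\chi^{\pmax-1}\gamma(|\nabla F|)F|\nabla\chi|+C\int_\Omega|r||\nabla\varphi|.
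\]
Now apply~\eqref{eq:young} with $\eps$ small and absorb one term into the left side. For (1) take $\varphi=f-h$ and use~\eqref{eq:young} with $\chi=1$.
\end{proof}

\section{Wolff solutions in a slab}\label{sec:wolff}

From now on we work in $\R^3$, with points $X=(x,y,z)$. We need the following result of Wolff~\cite{Wolff}, in the form given in \cite[Lemma 3.1]{SZ} and \cite[Lemma 3.1]{BKS}.

\begin{lemma}\label{lem:wolff}
The solution of
\[
a''+\frac{(2p-3)(a')^2+(p-1)a^2}{(p-1)(a')^2+a^2}\,a=0,\qquad a(0)=1,\quad a'(0)=0,
\]
is smooth and periodic, has mean zero, and satisfies $c\leq a^2+(a')^2\leq C$ with $c>0$. The function $W=e^{-x}a(z)$ is $p$-harmonic.
\end{lemma}

Let $z_0$ be the first positive zero of $a$. By uniqueness for the differential equation, $a$ is even about $0$ and odd about $z_0$. The equation for $W$ reads $(\varrho a')'=-(p-1)\varrho a$ with $\varrho=(a^2+(a')^2)^{(p-2)/2}$, and so $a'<0$ on $(0,z_0]$. Put $\omega=\pi/(2z_0)$ and $\tilde a(z)=a(z/\omega)$. Then $\tilde a$ is $2\pi$-periodic and
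\begin{equation}\label{eq:signs}
\sign\tilde a(z)=\sign\cos z,\qquad\sign\tilde a'(z)=-\sign\sin z.
\end{equation}

We will first prescribe a potential and a current, and find a conductivity afterwards.

\begin{definition}[Elliptic pair]
A locally Lipschitz function $w$ and a locally bounded vector field $j$ form an elliptic pair with constant $K$ if $\mdiv j=0$ and, almost everywhere,
\begin{equation}\label{eq:pair}
|j|\leq K|\nabla w|^{p-1},\qquad j\cdot\nabla w\geq K^{-1}|\nabla w|^p.
\end{equation}
\end{definition}

Condition~\eqref{eq:pair} holds for some $K$ on any set where $\nabla w$ and $j$ are bounded and $j\cdot\nabla w\geq c>0$. It is unchanged if $\nabla w$ is multiplied by $\lambda>0$ and $j$ by $\lambda^{p-1}$. It persists, with a larger $K$, under perturbations of $\nabla w$ and $j$ of sufficiently small relative size.

The next lemma turns off an oscillating pair within a finite distance. The function $\xi$ will be used to insert the exponential factor of the Wolff solution.

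\begin{lemma}\label{lem:cascade}
There are $L,P_*>0$ and Lipschitz maps $w,\xi$ (scalar) and $\Psi$ (vector valued) on $\{y\geq0\}$ with these properties:
\begin{enumerate}
\item $(w,\curl\Psi)$ is an elliptic pair, and $w$, $\Psi$ are bounded and vanish for $y\geq2L$;
\item on $\{y=0\}$ we have $w=\cos z$, $\Psi=(-P_*\sin z,0,0)$ and $\xi=x$;
\item $\xi-x$ is bounded, $|w||\nabla\xi|\leq C|\nabla w|$ and $|\Psi||\nabla\xi|\leq C|\nabla w|^{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: one cell.} On $-T-1\leq y\leq T+2$, where $T$ is large, let
\[
w=\alpha(y)\cos z+\beta(y)\cos2x,\qquad
\Psi=\bigl(-P(y)\sin z,\ 0,\ \tfrac12Q(y)\sin2x\bigr),
\]
so that
\[
j:=\curl\Psi=\bigl(\tfrac12Q'\sin2x,\ -P\cos z-Q\cos2x,\ P'\sin z\bigr).
\]
For $|y|\leq T+1$ take
\[
\alpha=\chi_+e^{-2y},\qquad P=2\alpha,\qquad\beta=Q=\chi_-e^{-y}.
\]
Here $\chi_-$ rises linearly from $0$ to $1$ on $[-T-1,-T]$, $\chi_+$ falls linearly from $1$ to $0$ on $[T,T+1]$, and both equal $1$ elsewhere. For $|y|\leq T$ we then have
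\[
j=D\nabla w,\qquad D=\operatorname{diag}(1/4,1,4).
\]
Each of the modes $e^{-2y}\cos z$ and $e^{-y}\cos2x$ separately satisfies this relation and has no critical points. On $[-T-1,-T]$ the fields $\nabla w$ and $j$ differ from those of the first mode by a relative error $O(e^{-T})$. On $[T,T+1]$ the same is true with the second mode. Fix $T$ so large that $j\cdot\nabla w\geq c>0$ on both intervals.

Let $\alpha_0=e^{2T+2}$. Choose $0<\eps<1/4$ so that both $\eps\alpha_0$ and $2(2\eps)^{p-1}\alpha_0$ are less than $e^{-T-1}$. On $[T+1,T+2]$ put $\alpha=P=0$, and let $\beta$ and $Q$ decrease linearly from $e^{-T-1}$ to these two values, respectively. On this interval
\[
j\cdot\nabla w=-\beta Q'\sin^22x-\beta'Q\cos^22x\geq c>0.
\]

\emph{Step 2: critical points.} The only critical points of $w$ form the periodic set
\[
\sin2x=\sin z=0,\qquad\cos z=-\cos2x,\qquad y=\log2.
\]
At each of them the Hessian is $\pm\operatorname{diag}(-2,-1/2,1/4)$, which is invertible. Near such a point $X_0$, write $Y=D^{-1/2}(X-X_0)$ and $q=w-w(X_0)$. Then $q=q_2(Y)+O(|Y|^3)$ for a nondegenerate quadratic form $q_2$. In a small ellipsoid $|Y|<r_0$ we keep $j$ and replace $w$ by
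\[
\tilde w=w(X_0)+(|Y|/r_0)^{p'-2}q.
\]
We have
\[
j\cdot\nabla\tilde w=\nabla_Yq\cdot\nabla_Y\tilde w
=\Bigl(\frac{|Y|}{r_0}\Bigr)^{p'-2}\Bigl(|\nabla q_2|^2+2(p'-2)\frac{q_2^2}{|Y|^2}+O(|Y|^3)\Bigr).
\]
Since $2|q_2|\leq|Y||\nabla q_2|$ and $p'-2>-1$, this is at least $c|Y|^{p'}$ if $r_0$ is small. Also $|j|\leq C|Y|$ and $|\nabla\tilde w|\leq C|Y|^{p'-1}$. It follows that $|\nabla\tilde w|$ is comparable to $|Y|^{p'-1}$, and that~\eqref{eq:pair} holds in the ellipsoid. Outside the ellipsoids $j\cdot\nabla w\geq c>0$ by periodicity. Thus the modified function, again called $w$, forms an elliptic pair with $j$ in the whole cell. We take $r_0$ so small that the doubled ellipsoids are disjoint and lie in $|y|<T$.

\emph{Step 3: repetition.} Translate the cell to $0\leq y\leq L$, where $L=2T+3$. Multiply $w$ by $\alpha_0^{-1}$ and $\Psi$ by $\alpha_0^{1-p}$. Then $w$ and $\Psi$ satisfy (2) with $P_*=2\alpha_0^{2-p}$, and on $y=L$ we have
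\[
w=\eps\cos2x,\qquad\Psi=\bigl(0,\ 0,\ \tfrac12(2\eps)^{p-1}P_*\sin2x\bigr).
\]
With $S(x,y,z)=(2z,2(y-L),2x)$, extend them recursively to $L\leq y<2L$ by
\[
w=\eps\,w\circ S,\qquad(\Psi_1,0,\Psi_3)=-\tfrac12(2\eps)^{p-1}(\Psi_3,0,\Psi_1)\circ S.
\]
The extensions are continuous. From one cell to the next, the first and third components of $\nabla w$ and $j$ are interchanged, $\nabla w$ is multiplied by $2\eps$, and $j$ by $(2\eps)^{p-1}$. Hence~\eqref{eq:pair} holds with the same constant in all cells. In the $i$th cell,
\[
|w|\leq C\eps^i,\qquad|\nabla w|\leq C(2\eps)^i,\qquad|\Psi|+|\nabla\Psi|\leq C(2\eps)^{i(p-1)},
\]
and $|\nabla w|\geq c(2\eps)^i$ outside the rescaled ellipsoids. Extending $w$ and $\Psi$ by zero to $y\geq2L$ gives (1).

Finally, put $\xi=x+\sum_\ell\chi_\ell\,(x_\ell-x)$. The sum runs over the ellipsoids of all cells, $x_\ell$ is the first coordinate of the centre, and $\chi_\ell$ is a rescaled cutoff that equals $1$ on the ellipsoid and is supported in its double. Then $\xi$ is Lipschitz and is constant on each ellipsoid. The bounds above give (3).
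\end{proof}

\begin{lemma}\label{lem:slab}
There are $H>2$ and an elliptic pair $(w,j)$ in $\R^3$ such that $|w|+|\nabla w|\leq Ce^{-x}$ and
\[
(w,j)=(W,A(\nabla W))\quad\text{for }|y|<1,\qquad(w,j)=(0,0)\quad\text{for }|y|>H.
\]
\end{lemma}

\begin{proof}
We first construct a pair in $y>1$. Let $w_0,\Psi_0,\xi$ be the maps of Lemma~\ref{lem:cascade}, translated to $y\geq2$. For $\mu>0$ put $\mu'=(p-1)\mu$, and define in $y\geq2$
\[
w=e^{-\mu\xi}w_0,\qquad j=\curl(e^{-\mu'\xi}\Psi_0).
\]
By Lemma~\ref{lem:cascade}(3), the fields $e^{\mu\xi}\nabla w$ and $e^{\mu'\xi}j$ differ from $\nabla w_0$ and $\curl\Psi_0$ by relative errors $O(\mu)$. Fix $\mu$ so small that $(w,j)$ is an elliptic pair. It vanishes for $y\geq H:=2+2L$.

For $1\leq y\leq2$ let $b(y,z)=(2-y)\tilde a(z)+(y-1)\cos z$, and define
\[
w=e^{-\mu x}b,\qquad
j=e^{-\mu'x}\bigl(-N\cos z,\ -(y-1)P_*\cos z,\ (P_*-\mu'N)\sin z\bigr).
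\]
Then $\mdiv j=0$, and both $w$ and the $y$-component of $j$ are continuous across $y=2$. Moreover,
\[
e^{p\mu x}\,j\cdot\nabla w=N(\mu\,b\cos z-\mu'\,\partial_zb\,\sin z)+O(1),
\]
where $O(1)$ is independent of $N$. By~\eqref{eq:signs}, the terms $b\cos z$ and $-\partial_zb\,\sin z$ are nonnegative and never vanish together. So~\eqref{eq:pair} holds in this layer if $N$ is large.

Now replace $w$ and $j=(j_1,j_2,j_3)$ by
\[
w(x/\mu,y,\omega z),\qquad(\mu j_1,\ j_2,\ \omega^{-1}j_3)(x/\mu,y,\omega z).
\]
This is again an elliptic pair in $y>1$. On $y=1$ it satisfies $w=W$ and $j_2=0$. It therefore joins the pair $(W,A(\nabla W))$ in $|y|<1$, whose current also has no $y$-component. We extend to $y<-1$ by reflection. The bound on $w$ and $\nabla w$ holds because $\xi-x$ is bounded.
\end{proof}

The last lemma of this section realizes an elliptic pair, up to an arbitrarily small error, by a scalar conductivity. The bounds on the conductivity do not depend on the size of the error.

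\begin{lemma}\label{lem:laminate}
Let $(w,j)$ be an elliptic pair with constant $K$ in a bounded open set $O\subset\R^3$, with $|\nabla w|\leq M$. There is $K_1=K_1(K,p)$ such that for every $\eta>0$ we can write
\[
\sigma A(\nabla w+\nabla\varphi)+r=j+\curl\Theta\quad\text{in }O,
\]
where $\sigma$ is smooth, $\varphi$ and $\Theta$ are Lipschitz, the functions $\sigma-1$, $\varphi$ and $\Theta$ have compact support in $O$, and
\[
K_1^{-1}\leq\sigma\leq K_1,\qquad|\varphi|\leq\eta,\qquad|\nabla\varphi|\leq K_1M,\qquad\|r\|_{L^{p'}(O)}\leq\eta.
\]
\end{lemma}

\begin{proof}
First consider constant nonzero vectors $E$ and $J$ that satisfy~\eqref{eq:pair} in place of $\nabla w$ and $j$. The angle $\theta$ between them has $\cos\theta\geq K^{-2}$. Choose orthonormal vectors $e_1,e_2$ such that $E=E_1e_1+E_2e_2$ and $J=J_1e_1+J_2e_2$ have polar angles $\pi/4-\theta/2$ and $\pi/4+\theta/2$, respectively. Define $\lambda\geq0$ by $\cosh\lambda=\cot(\pi/4-\theta/2)$. Let $s(t)$ be the $1$-periodic function that takes each of the values $e^{\pm\lambda}|J|/|E|$ on half of the period. The mean of $s$ is $J_2/E_2$, and the mean of $1/s$ is $E_1/J_1$. Hence there are periodic Lipschitz functions $\phi,\psi$ with
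\[
\phi'=J_1/s-E_1,\qquad\psi'=sE_2-J_2.
\]
Put $E(t)=E+\phi'(t)e_1$ and $J(t)=J+\psi'(t)e_2$. Then $J(t)=s(t)E(t)$, that is,
\[
J(t)=\sigma_0(t)A(E(t)),\qquad\sigma_0(t)=s(t)|E(t)|^{2-p}.
\]
The quantities $|E(t)|/|E|$ and $\sigma_0(t)$ lie between positive constants that depend only on $K$ and $p$.

Now approximate $(\nabla w,j)$ in measure by a step function. We may assume that it equals such a constant $(E,J)$, with $|E|\leq M$, on each of finitely many disjoint closed cubes $R\subset O$, and that it is zero elsewhere. For each $R$ choose a cutoff $0\leq\chi\leq1$ in $C_c^\infty(R)$ that equals $1$ on a slightly smaller cube $R'$. On $R$ set
\[
\varphi=N^{-1}\chi\,\phi(Ne_1\cdot X),\qquad\Theta=N^{-1}\chi\,\psi(Ne_1\cdot X)\,e_2\times e_1.
\]
Let $\sigma=\sigma_0(Ne_1\cdot X)$ on $R'$, and let $\sigma=1$ outside these smaller cubes. On $R'$ we have $\nabla\varphi=\phi'(Ne_1\cdot X)e_1$ and $\curl\Theta=\psi'(Ne_1\cdot X)e_2$.

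Define $r$ by the identity in the statement. For large $N$ the bounds on $\varphi$ hold, and all the fields are bounded in terms of $K$, $p$ and $M$. Since $A$ is uniformly continuous on bounded sets, $r$ is small wherever the step function is close to $(\nabla w,j)$, except on the sets $R\setminus R'$. Thus $\|r\|_{L^{p'}}$ can be made as small as we wish. Finally we mollify $\sigma$, which preserves its bounds and changes $r$ by an arbitrarily small amount in $L^{p'}$.
\end{proof}

\section{Main result and the proof}\label{sec:main}

The following assumptions are in force for the whole section. We take $1<p<\infty$ with $p\neq2$, and
\[
\Omega=(0,1)\times(-1,1)\times(0,1).
\]
Let $(w,j)$ and $H$ be as in Lemma~\ref{lem:slab}. For $k\geq1$ put
\[
y_k=\frac1{k+1},\qquad m_k=\frac{y_k+y_{k+1}}2,\qquad\delta_k=\frac{y_k-y_{k+1}}{4H},
\]
and
\[
w_k(X)=\delta_k\,w\Bigl(\frac{x}{\delta_k},\frac{y-m_k}{\delta_k},\frac{z}{\delta_k}\Bigr),\qquad
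j_k(X)=j\Bigl(\frac{x}{\delta_k},\frac{y-m_k}{\delta_k},\frac{z}{\delta_k}\Bigr).
\]
These are elliptic pairs with a common constant. Since $x>0$ in $\Omega$, we have $|\nabla w_k|\leq C$ and $|w_k|\leq C\delta_k$ there.

The slab $\Omega\cap\{y_{k+1}<y<y_k\}$ consists of the \emph{core} $|y-m_k|<\delta_k$, two \emph{flanks} $\delta_k<|y-m_k|<H\delta_k$, and an upper and a lower \emph{gap}, where $w_k=0$. Given numbers $0<\eta_k\leq2^{-k}$, apply Lemma~\ref{lem:laminate} with $\eta=\eta_k$ to $(w_k,j_k)$ in the union of the two flanks. This defines $\sigma$, $\varphi_k$ and $r$ in the flanks. Outside all flanks put $\sigma=1$, $\varphi_k=0$ and $r=0$. Let
\[
U=\sum_{k\geq1}(w_k+\varphi_k).
\]
The field $\sigma A(\nabla U)+r$ is the sum of the disjointly supported fields $j_k$ and of curls. Consequently
\[
\mdiv(\sigma A(\nabla U)+r)=0\quad\text{in }\Omega.
\]
The function $U$ is Lipschitz, and it vanishes for $y\leq0$, for $y\geq1/2$ and in the gaps. By Lemma~\ref{lem:wolff},
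\begin{equation}\label{eq:core}
c\,e^{-1/\delta_k}\leq|\nabla U|\leq C\quad\text{in the $k$th core}.
\end{equation}
The bounds for $\sigma$, $\sigma^{-1}$, $U$ and $\nabla U$ depend only on $p$. So do all constants below, and in particular they do not depend on the numbers $\eta_k$.

\begin{definition}[Perturbation]
A perturbation of size $\eps\leq1$ is a function $h\in W^{1,p}(\Omega)$ that vanishes for $y<1/2$ and satisfies $\|h\|_{L^\infty}+\|\nabla h\|_{L^p}\leq\eps$. We write $v_h$ for the solution of~\eqref{eq:main} with $v_h-U-h\in W^{1,p}_0(\Omega)$.
\end{definition}

\begin{definition}[Indicator energy]
With $f=v_h-U$ and $\Phi$ as in Lemma~\ref{lem:mono}, we set
\[
I_k=\int_{\Omega\cap\{y<y_k\}}\Phi(|\nabla f|),\qquad\rho_k=\|r\|_{L^{p'}(\Omega\cap\{y<y_k\})}\leq\sum_{i\geq k}\eta_i.
\]
\end{definition}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $1<p<\infty$ and $p\neq2$. The numbers $\eta_k$ can be chosen so that the conductivity $\sigma\in L^\infty_+(\Omega)$, which is smooth outside the plane $y=0$, has the following properties.
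\begin{enumerate}
\item There is $\eps_0>0$ such that $v_h=0$ in $\Omega\cap\{y<0\}$ for every perturbation $h$ of size $\eps_0$.
\item There are solutions $u,v\in W^{1,p}(\Omega)$ of~\eqref{eq:main} with
\[
u\leq v\ \text{ in }\Omega,\qquad u=v\ \text{ in }\Omega\cap\{y<0\},\qquad u\not\equiv v.
\]
\item For every $n>3$, statement \textup{(2)} also holds in $\Omega\times(0,1)^{n-3}\subset\R^n$, with $\sigma$ independent of the additional variables.
\end{enumerate}
\end{thm}

Lemma~\ref{lem:start} shows that $I_1$ is small. Lemma~\ref{lem:step} shows that each slab raises the indicator energy to a power greater than one. The theorem then follows by iteration.

\begin{lemma}\label{lem:start}
If $h$ is a perturbation of size $\eps$, then
\[
\|f\|_{L^\infty}+\|\nabla f\|_{L^p}\leq C,\qquad I_1\leq C_1(\eps^p+\rho_1).
\]
\end{lemma}

\begin{proof}
The maximum principle bounds $v_h$ by $\sup|U|+1$. Since $v_h$ minimizes the energy $\int\sigma|\nabla v|^p$, we also have $\|\nabla v_h\|_{L^p}\leq C\|\nabla(U+h)\|_{L^p}$. This gives the first estimate. As $U=0$ for $y\geq1/2$, we have $\Phi(|\nabla h|)=|\nabla h|^p$, and the second estimate follows from Lemma~\ref{lem:mono}(1).
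\end{proof}

\begin{lemma}\label{lem:step}
Let $q=3\pmax/(\pmin+2\pmax)$, so that $q>1$. There is $C_0$ such that, for every perturbation and every $k\geq1$,
\[
I_{k+1}\leq e^{C_0k^2}\,(I_k^q+\rho_k).
\]
\end{lemma}

\begin{proof}
We may assume that $I_k>0$. In this proof $\lesssim$ denotes an inequality up to a factor $e^{Ck^2}$. Such a factor absorbs fixed powers of $1/\delta_k$ and of $e^{1/\delta_k}$.

We single out two layers $S$ and $T$ in the $k$th slab, with $S$ above $T$:
\begin{itemize}
\item if $p>2$, then $S$ is the core and $T$ is the lower gap;
\item if $p<2$, then $S$ is the upper gap and $T$ is the core.
\end{itemize}
Both have thickness at least $\delta_k$. We have $\Phi(s)=s^p$ in the gaps, and~\eqref{eq:core} holds in the core. In both cases this gives
\begin{align}
&\text{in }S:&& s^{\pmin}\lesssim\Phi(s)\ \text{ for }s\geq0,\qquad\Phi(s)\lesssim s^{\pmin}\ \text{ for }0\leq s\leq C/\delta_k,\label{eq:S}\\
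&\text{in }T:&&\min\{s^{\pmax},s^p\}\lesssim\Phi(s)\lesssim s^{\pmax}\ \text{ for }s\geq0.\label{eq:T}
\end{align}
Note that $f$ has zero trace on $\partial\Omega\cap\{y<1/2\}$.

\emph{Step 1: the layer $S$.} Since $\pmin\leq2$, the space $W^{1,\pmin}$ embeds in $L^{3\pmin/2}$ on the unit cube. Stretch $S$ to this cube and use that $f$ vanishes on the face $x=0$. By~\eqref{eq:S},
\[
\int_S|f|^{3\pmin/2}\lesssim\Bigl(\int_S|\nabla f|^{\pmin}\Bigr)^{3/2}\lesssim I_k^{3/2}.
\]
Put $\kappa=I_k^{q/\pmax}$ and $F=(|f|-\kappa)^+$. By the definition of $q$,
\[
\int_SF^{\pmin}\leq\kappa^{-\pmin/2}\int_S|f|^{3\pmin/2}\lesssim\kappa^{-\pmin/2}I_k^{3/2}=I_k^q.
\]
Let $\chi(y)$ equal $1$ below $S$, vanish above $S$, and be affine in $S$. Then $|\nabla\chi|\leq1/\delta_k$. Lemma~\ref{lem:mono}(2), Lemma~\ref{lem:start} and~\eqref{eq:S} give
\begin{equation}\label{eq:trunc}
\int_T\Phi(|\nabla F|)\lesssim\int_SF^{\pmin}+\rho_k\lesssim I_k^q+\rho_k.
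\end{equation}

\emph{Step 2: the layer $T$.} On almost every segment of $T$ parallel to the $x$-axis, $F$ is absolutely continuous and vanishes at $x=0$. On such a segment let
\[
B=\int_0^1\min\{|\partial_xF|^{\pmax},|\partial_xF|^p\}\,dx.
\]
Splitting the segment according to whether $|\partial_xF|\leq1$, we find that $F\leq B^{1/\pmax}+B^{1/p}$. Hence $F^{\pmax}\leq CB$ when $B\leq1$. The same holds when $B>1$, because $F$ is bounded. We integrate over the segments and use~\eqref{eq:T} and~\eqref{eq:trunc}. Since $|f|\leq\kappa+F$ and $\kappa^{\pmax}=I_k^q$, we obtain
\[
\int_T|f|^{\pmax}\lesssim\kappa^{\pmax}+\int_T\Phi(|\nabla F|)\lesssim I_k^q+\rho_k.
\]
Now apply Lemma~\ref{lem:mono}(2) again, with truncation level $0$ and with a cutoff that equals $1$ below $T$, vanishes above $T$, and is affine in $T$. By~\eqref{eq:T},
\[
I_{k+1}\lesssim\int_T|f|^{\pmax}+\rho_k\lesssim I_k^q+\rho_k.\qedhere
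\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $1<\theta<q$. Choose $\Lambda$ so large that $\Lambda(q-\theta)\theta^k\geq C_0k^2+\log2$ for all $k\geq1$, and put $t_k=\exp(-\Lambda\theta^k)$. Then
\[
e^{C_0k^2}t_k^q\leq t_{k+1}/2.
\]
The constants $C_0$ and $C_1$ do not depend on the numbers $\eta_k$. We may therefore choose these numbers, and $\eps_0\in(0,1]$, so small that
\[
e^{C_0k^2}\rho_k\leq t_{k+1}/2\quad\text{for all }k,\qquad C_1(\eps_0^p+\rho_1)\leq t_1.
\]
This fixes $\sigma$ and $U$.

Let $h$ be a perturbation of size $\eps_0$. Lemmas~\ref{lem:start} and~\ref{lem:step} give $I_k\leq t_k$ for all $k$, by induction. Since $U=0$ for $y<0$,
\[
\int_{\Omega\cap\{y<0\}}|\nabla v_h|^p\leq I_k\longrightarrow0.
\]
Thus $v_h$ is constant in the lower half of $\Omega$, and its boundary values show that the constant is zero. This proves (1).

For (2), let $u=v_0$ and $v=v_h$, where $h=t(y-1/2)^+$ and $t>0$ is small. The weak comparison principle \cite[Lemma 3.18]{HKM} gives $u\leq v$. Both functions vanish for $y<0$ by (1), and their traces differ by $t/2$ on the face $y=1$. Finally, $u$ and $v$ remain solutions when they are extended independently of the additional variables, which gives (3).
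\end{proof}

The theorem also has a consequence for the inverse problem of~\cite{SZ,BKS}. Recall that the Dirichlet-to-Neumann map is defined by $(\Lambda_\sigma g,\varphi)=\int_\Omega\sigma A(\nabla u)\cdot\nabla\varphi$, where $u$ solves~\eqref{eq:main} with boundary values $g$.

\begin{corollary}
If $\tilde\sigma\in L^\infty_+(\Omega)$ equals $\sigma$ for $y>0$, then $\Lambda_{\tilde\sigma}(U+h)=\Lambda_\sigma(U+h)$ for every perturbation $h$ of size $\eps_0$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}(1) gives $\tilde\sigma A(\nabla v_h)=\sigma A(\nabla v_h)$. Hence $v_h$ is also the solution for $\tilde\sigma$, and it has the same current.
\end{proof}

So these measurements do not detect any inclusion in the lower half of $\Omega$. This concerns a restricted family of voltages. The full map does determine smooth conductivities~\cite{CF,Smooth}.

\section{Remarks}\label{sec:remarks}

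\begin{rem}
The assumption $p\neq2$ is used only to get $q>1$ in Lemma~\ref{lem:step}. When $p>2$, a small perturbation sees each core as an almost perfect conductor, grounded at the sides of the box. When $p<2$, it sees each core as an almost perfect insulator, and the gaps carry its current to the sides.
\end{rem}

\begin{rem}
Instead of being smooth outside a plane, $\sigma$ can be made to take only two values, so that $\sigma=1+\sigma_D\chi_D$ with a constant $\sigma_D>0$.

To see this, omit the mollification in Lemma~\ref{lem:laminate}. On each layer of the laminate, $\sigma_0$ and $J(t)$ are constant, and $J(t)$ is orthogonal to $e_3=e_1\times e_2$. Replace $\sigma_0$ there by $\hat\sigma(N'e_3\cdot X)$, where $\hat\sigma$ is periodic, takes the values $K_1^{\pm1}$, and has mean $\sigma_0$. The change in the current is the curl of
\[
(N')^{-1}\vartheta(N'e_3\cdot X)\,J(t)\times e_3,\qquad\vartheta'=\hat\sigma/\sigma_0-1.
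\]
We cut this field off in the layer, add it to $\Theta$, and take $N'$ large. Everywhere else we put $\sigma=K_1^{-1}$. In the cores we multiply $j_k$ by $K_1^{-1}$, which is allowed because $j_k$ has no $y$-component there. The proofs in Section~\ref{sec:main} are unchanged, and $K_1\sigma$ has the required form.
\end{rem}

\begin{rem}
Even for smooth conductivities, differences of ordered solutions satisfy no Harnack inequality whose constant is independent of the smoothness of $\sigma$. Let $\sigma_i$ be mollifications of the conductivity in Theorem~\ref{thm:main}, and let $u_i\leq v_i$ be the corresponding solutions with the boundary values of $u$ and $v$. Lemma~\ref{lem:mono}(1), applied with the errors $(\sigma-\sigma_i)A(\nabla u)$ and $(\sigma-\sigma_i)A(\nabla v)$, shows that $u_i\to u$ and $v_i\to v$ in $W^{1,p}(\Omega)$. The convergence is locally uniform by the interior H\"older estimate. Thus $v_i-u_i$ tends to zero at one interior point and to a positive limit at another.
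\end{rem}

\begin{rem}
We have not decided the Problem for continuous conductivities, and in particular not for $\sigma\equiv1$. Each cell in Lemma~\ref{lem:cascade} needs a fixed amount of contrast, and these cells accumulate at $y=0$. The cells also use all three variables, so the construction does not apply to measurable conductivities in the plane. The theorem does show that a proof for $p$-harmonic functions in space must use a property that is lost when a weight from $L^\infty_+$ is inserted into the equation.
\end{rem}

\end{document}
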